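\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
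\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Complex Free Spectrahedra, Rational Curves, and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded real free spectrahedron is spanned by its absolute extreme points, but a complex one need not be. We prove that spanning can fail only if every component of the algebraic boundary of the first level is covered by rational curves. We then determine exactly when a generic complex pencil of size $k$ in $g$ variables has the spanning property: this happens if and only if $g<k$, $g=2k-1$, $g=k^2-1$, or $g=k=2$. For arbitrary pencils we prove that there is no effective criterion. Even in seven variables, no algorithm can distinguish the spectrahedra that are spanned by their absolute extreme points from those that have none.
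\end{abstract}

\maketitle

\section{Introduction}

Every point of a compact convex subset of $\bR^g$ is a finite convex combination of extreme points. Arveson's boundary representations \cite{Arv69} play the part of extreme points for operator systems, and there are always enough of them to recover the matrix norms \cite{DK}. These representations may be infinite-dimensional, however, even when all of the data are matrices. A basic problem of matrix convexity is to decide when the finite-dimensional ones suffice; see the survey \cite{EPS}.

The principal setting for this problem is the solution set of a linear matrix inequality. A tuple $A\in M_k(\bC)^g_{sa}$ of self-adjoint matrices defines the \textit{free spectrahedron} $\cD_A=\bigcup_n\cD_A(n)$, where
\[ \cD_A(n)=\Big\{X\in M_n(\bC)^g_{sa}: L_A(X):=I-\sum_{j=1}^g A_j\otimes X_j\geq 0\Big\}. \]
It is closed under \textit{matrix convex combinations}, which are finite sums $\sum V_i^*X^{(i)}V_i$ with $\sum V_i^*V_i=I$. A point $X$ is an \textit{absolute extreme point}, or free extreme point, if whenever it is such a combination with all $V_i\neq0$, it is unitarily equivalent to a direct summand of each $X^{(i)}$, possibly the whole of it. These points correspond to finite-dimensional boundary representations \cite{Kleski}.

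\begin{definition}
A bounded free spectrahedron is \textit{spanned} if each of its points is a matrix convex combination of absolute extreme points. No closure is taken.
\end{definition}

A \textit{dilation} of $X\in\cD_A$ is a matrix tuple in $\cD_A$ that has $X$ as a compression, and $X$ is \textit{maximal} if it is a direct summand of each of its dilations in the evident way. By \cite[Theorem 1.1 (3)]{EHKM}, the absolute extreme points are the irreducible maximal tuples. Direct sums and summands of maximal tuples are maximal, so $\cD_A$ is spanned exactly when each of its points has a maximal dilation.

By \cite[Theorems 1.1 and 1.3]{EH}, a bounded $\cD_A$ is spanned if it is closed under entrywise complex conjugation, and in particular if $A$ is real. Passer showed that some hypothesis is needed. The row contractions of length two have no absolute extreme points \cite[Remark 2.5]{Passer}, and the set $\{TT^*+X^2\leq I\}$, with $X$ self-adjoint, is the closed matrix convex hull of its absolute extreme points but is not spanned \cite[Corollary 2.10]{Passer}. Later work on spanning \cite{Evert} and on the abundance of absolute extreme points \cite{Netzer, EG} keeps the reality assumption. As far as we know, there has been no spanning theorem for a broad class of complex pencils, and no indication of whether the known counterexamples are typical.

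This paper addresses the complex spanning problem in three steps. Section \ref{sec:curves} shows that the first level can force spanning at all levels. If one irreducible component of the algebraic boundary of $\cD_A(1)$ is not covered by rational curves, then $\cD_A$ is spanned, and every point of $\cD_A(n)$ has a maximal dilation of size at most $n(g+1)$ (Theorem \ref{thm:main}). Section \ref{sec:generic} settles the problem for generic pencils of every format (Theorem \ref{thm:generic}). Spanning is generic if $g<k$, $g=2k-1$, $g=k^2-1$, or $g=k=2$, and it fails on an open set of pencils in every other case. Section \ref{sec:undec} shows that these results cannot be completed to an effective classification. Using $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}, we assign to each Turing machine a bounded free spectrahedron in seven variables that is spanned if the machine halts and has no absolute extreme points otherwise (Theorem \ref{thm:halting}).

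\section{Rational Curves and Absolute Extreme Points}\label{sec:curves}

Fix $A\in M_k(\bC)^g_{sa}$ with $\cD_A$ bounded, and let $K=\cD_A(1)$. For a tuple $\beta=(\beta_0,\ldots,\beta_g)$ of scalars, or of rectangular matrices of one size, put
\[ \Lambda(\beta)=I\otimes\beta_0-\sum_{j=1}^gA_j\otimes\beta_j. \]
If $\gamma\in\bR^{g+1}$ is nonzero and $\Lambda(\gamma)\geq0$, then $\gamma_0>0$, since $K$ contains no ray. In particular, $I,A_1,\ldots,A_g$ are linearly independent.

For $X\in\cD_A(n)$, let
\[ \cE(X)=\{\beta\in M_{1,n}(\bC)^{g+1}:\Lambda(\beta)\ker L_A(X)=0\},\qquad \cE_0(X)=\{\beta\in\cE(X):\beta_0=0\}. \]
For each row $h$, the \textit{trivial} tuple $(h,hX_1,\ldots,hX_g)$ belongs to $\cE(X)$, so $\dim\cE(X)=\dim\cE_0(X)+n$. Let $\beta_0=0$ and $y\in\bR^g$. Taking a Schur complement, with $\dagger$ denoting the pseudoinverse, gives
\begin{equation}\label{eq:schur}
\begin{bmatrix}X&\beta^*\\ \beta&y\end{bmatrix}\in\cD_A\iff \beta\in\cE_0(X)\ \text{ and }\ L_A(y)\geq Q_\beta:=\Lambda(\beta)L_A(X)^\dagger\Lambda(\beta)^*.
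\end{equation}
The inequality holds when $y=0$ and $\beta$ is small. Hence $X$ is maximal if and only if $\cE_0(X)=0$, as in \cite[Lemma 2.1]{EH}.

The method of \cite[\S 2]{EH} is to lower the dimension of $\cE_0(X)$ by successive dilations. We first isolate what that method requires.

\begin{definition}
Given $Q\in M_k(\bC)_{sa}$, let $\Lambda_Q(\zeta)=\Lambda(\zeta)-Q$ for $\zeta\in\bC^{g+1}$, and let $\Gamma_Q=\{\gamma\in\bR^{g+1}:\Lambda_Q(\gamma)\geq0\}$. For $\gamma\in\Gamma_Q$, set
\[ \Ann(\gamma)=\{\sigma\in\bC^{g+1}:\Lambda(\sigma)\ker\Lambda_Q(\gamma)=0\}. \]
We call $\gamma$ \textit{rigid} if $\Ann(\gamma)=0$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $X\in\cD_A(n)$ and $0\neq\beta\in\cE_0(X)$, and suppose $\Gamma_{Q_\beta}$ has a rigid point. Then $X$ has a dilation $Y\in\cD_A(n+1)$, whose off-diagonal row is a positive multiple of $\beta$, such that deleting the last entry of each row defines an injection $\cE(Y)\to\cE(X)$. In particular, $\dim\cE_0(Y)<\dim\cE_0(X)$.
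\end{lemma}
\begin{proof}
Write $Q=Q_\beta$, and let $\gamma\in\Gamma_Q$ be rigid. Since $Q$ is positive semidefinite and nonzero, $\gamma_0>0$. Replacing $(\beta,Q,\gamma)$ by $(\beta/\sqrt{\gamma_0},Q/\gamma_0,\gamma/\gamma_0)$, we may assume $\gamma=(1,y)$. Let $Y$ be the dilation in (\ref{eq:schur}). The kernel of $L_A(Y)$ contains the vectors
\[ (v,0),\quad v\in\ker L_A(X),\qquad\text{and}\qquad(-L_A(X)^\dagger\Lambda(\beta)^*z,\,z),\quad z\in\ker\Lambda_Q(\gamma). \]
Let $[\eta\ \ \sigma]\in\cE(Y)$, where $\sigma\in\bC^{g+1}$. The first vectors show that $\eta\in\cE(X)$. If $\eta=0$, the second vectors show that $\sigma\in\Ann(\gamma)=0$. Thus $\dim\cE_0(Y)+n+1\leq\dim\cE_0(X)+n$.
\end{proof}

When $A$ and $Q$ are real, every extreme point of $\Gamma_Q$ is rigid. Over $\bC$, extremality only says that $\Ann(\gamma)$ has no nonzero real vector. We will see that the remaining, non-real vectors produce rational curves in the projective varieties
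\[ H_s=\{[\sigma]\in\bP^g(\bC):\dim\ker\Lambda(\sigma)\geq s\}. \]

A \textit{rational curve of degree at most $d$} in a projective variety $V\subseteq\bP^g$ is the image of a nonconstant map $\bP^1\to V$ given by forms of degree at most $d$. Let $\cR(V)$ be the union of the rational curves of degree at most $gk$ in $V$. An irreducible complex projective variety is \textit{uniruled} if it is covered by rational curves. We use two standard facts.

\begin{itemize}
\item[(F1)] The set $\cR(V)$ is Zariski closed \cite[Lemma 3.7]{Debarre}.
\item[(F2)] Uniruledness is a birational invariant, and the canonical bundle of a smooth projective uniruled variety has no nonzero section \cite[\S 4.1 and Corollary 4.12]{Debarre}.
\end{itemize}

We also use the following form of the identity theorem. Suppose $V\subseteq\bC^N$ is invariant under conjugation and is a complex submanifold near a real point $\gamma$. Then a holomorphic function vanishing at the real points of $V$ near $\gamma$ vanishes on $V$ near $\gamma$. Indeed, $V$ is locally the graph, over its tangent space, of a holomorphic map that commutes with conjugation.

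Given $Q$, let $V_m=\{\zeta\in\bC^{g+1}:\dim\ker\Lambda_Q(\zeta)\geq m\}$. Both $V_m$ and $H_m$ are invariant under conjugation. Call $\gamma\in\Gamma_Q$ \textit{regular of corank $m$} if $\dim\ker\Lambda_Q(\gamma)=m\geq1$ and $V_m$ is a complex submanifold near $\gamma$.

\begin{lemma}\label{lem:curve}
Suppose $\Gamma_Q$ has no rigid point, and let $\gamma\in\Gamma_Q$ be regular of corank $m$. Then there is a nonzero $\sigma\in\Ann(\gamma)$ with $[\sigma]\in\cR(H_m)$.
\end{lemma}
\begin{proof}
Let $Z=\ker\Lambda_Q(\gamma)$. The projectivization of $\Ann(\gamma)$ is a linear subspace of $H_m$, so we are done if $\dim\Ann(\gamma)\geq2$. Assume then that $\Ann(\gamma)=\bC\sigma$ with $\sigma\neq0$.

We claim that $\sigma$ and $\overline\sigma$ are linearly independent. If not, we may take $\sigma$ real. Since $\Lambda(\sigma)\neq0$, the closed interval $\{t\in\bR:\gamma+t\sigma\in\Gamma_Q\}$ has an endpoint $t_0$. Put $\gamma'=\gamma+t_0\sigma$. The kernel of $\Lambda_Q(\gamma')$ contains $Z$, so $\Ann(\gamma')\subseteq\bC\sigma$. If $\sigma$ belonged to $\Ann(\gamma')$, then $\Lambda_Q(\gamma')\pm\varepsilon\Lambda(\sigma)\geq0$ for small $\varepsilon$, and $t_0$ would not be an endpoint. So $\gamma'$ is rigid, a contradiction.

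Write $\Lambda_Q(\zeta)=[D_{ij}(\zeta)]$ with respect to $\bC^k=Z^\perp\oplus Z$, so that $D_{11}(\gamma)>0$. Define an $m\times k$ matrix, polynomial in $\zeta$ of degree at most $k-m$, by
\[ W(\zeta)=\begin{bmatrix}-D_{21}(\zeta)\operatorname{adj}D_{11}(\zeta)&\ (\det D_{11}(\zeta))\,I_m\end{bmatrix}. \]
For $\zeta\in V_m$ near $\gamma$, the Schur complement of $D_{11}(\zeta)$ vanishes. Thus $W(\zeta)$ has rank $m$ and $W(\zeta)\Lambda_Q(\zeta)=0$. Consider the linear map
\[ \Phi(\zeta):\bC^{g+1}\to M_{m,k}(\bC),\qquad\rho\mapsto W(\zeta)\Lambda(\rho). \]
If $\zeta\in V_m$ is real and near $\gamma$, then $\zeta\in\Gamma_Q$ and $\ker\Lambda_Q(\zeta)=\ran W(\zeta)^*$. Therefore $\ker\Phi(\zeta)=\overline{\Ann(\zeta)}\neq0$, where the bar denotes conjugation. The identity theorem, applied to the minors of $\Phi$, shows that $\rank\Phi(\zeta)\leq g$ for all \textit{complex} $\zeta\in V_m$ near $\gamma$.

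The complex line $\gamma+t\sigma$ lies in $V_m$, because $\Lambda(\sigma)Z=0$. Hence $\Phi(\gamma+t\sigma)$ has rank at most $g$ for small $t$. At $t=0$ it has rank exactly $g$ and kernel $\bC\overline\sigma$. Choose $g$ of its rows that are independent at $t=0$. Cramer's rule gives a polynomial $\rho(t)\in\bC^{g+1}$ of degree at most $gk$ such that $\rho(0)=\overline\sigma$ and
\[ W(\gamma+t\sigma)\Lambda(\rho(t))=0 \]
for small $t$. So $t\mapsto[\rho(t)]$ extends to a map $\bP^1\to H_m$. If this map is nonconstant, then $[\overline\sigma]\in\cR(H_m)$.

If it is constant, then $W(\gamma+t\sigma)\Lambda(\overline\sigma)=0$ for small $t$. In that case $W(\gamma+t\sigma)$ annihilates
\[ \Lambda_Q(\gamma)+t\Lambda(\sigma)+u\Lambda(\overline\sigma) \]
for all $u$, so the minors of size $k-m+1$ of this matrix vanish identically in $(t,u)$. Their homogeneous parts of degree $k-m+1$ are the corresponding minors of $\Lambda(t\sigma+u\overline\sigma)$. Thus the line joining $[\sigma]$ and $[\overline\sigma]$ lies in $H_m$. In both cases $[\overline\sigma]\in\cR(H_m)$, and conjugation gives $[\sigma]\in\cR(H_m)$.
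\end{proof}

We have no control over the matrices $Q$ that arise in a dilation. However, $\Gamma_Q$ is asymptotic to the cone over $K$ regardless of $Q$, and this lets us move the curves to the first level. Call $x\in\partial K$ \textit{nondegenerate} if the compressions of $I,A_1,\ldots,A_g$ to $Z=\ker L_A(x)$ span $B(Z)$.

\begin{proposition}\label{prop:points}
Suppose some $X\in\cD_A(n)$ has no maximal dilation of size at most $n(g+1)$, and let $x\in\partial K$.
\begin{enumerate}
\item The point $[1:x]$ belongs to $\cR(H_1)$.
\item If $x$ is nondegenerate and $s=\dim\ker L_A(x)$, then $[1:x]\in\cR(H_s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\dim\cE_0(X)\leq gn$. If every $\Gamma_Q$ had a rigid point, at most $gn$ applications of Lemma \ref{lem:step} would produce a maximal dilation. So we may fix $Q$ such that $\Gamma_Q$ has no rigid point. In case (1), put $s=1$. In each case we find regular points $\gamma^\nu\in\Gamma_Q$, of corank at least $s$, with $\gamma^\nu/\nu\to(1,x)$ as $\nu\to\infty$.

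For (1), note that $V_1$ is a hypersurface in $\bC^{g+1}$. Outside an algebraic subset of dimension at most $g-1$, it is smooth and the rank of $\Lambda_Q$ on it is locally constant. The projection of that subset to the last $g$ coordinates lies in a proper algebraic subset of $\bC^g$. Hence
\[ \Big(\lambda_{\max}\big(Q+\textstyle\sum_j y_jA_j\big),\ y\Big) \]
is a regular point of $\Gamma_Q$ for a dense set of $y\in\bR^g$. Let $\gamma^\nu$ be such a point with $\|y-\nu x\|\leq1$. Since $\lambda_{\max}(\sum x_jA_j)=1$, we have $\gamma^\nu/\nu\to(1,x)$.

For (2), let $\Sigma(\zeta,\varepsilon)$ be the Schur complement of $\Lambda(\zeta)-\varepsilon Q$ onto $\ker L_A(x)$, defined near $((1,x),0)$. At that point $\Sigma$ vanishes, and its derivative in $\zeta$ sends $\sigma$ to the compression of $\Lambda(\sigma)$. This derivative is surjective, and it maps $\bR^{g+1}$ onto the self-adjoint operators. The implicit function theorem gives real points $\zeta^\nu\to(1,x)$ with $\Sigma(\zeta^\nu,1/\nu)=0$. For large $\nu$ the derivative is still surjective there, so $\gamma^\nu=\nu\zeta^\nu$ is a regular point of $\Gamma_Q$ of corank $s$.

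By Lemma \ref{lem:curve}, there are unit vectors $\sigma^\nu\in\Ann(\gamma^\nu)$ with $[\sigma^\nu]\in\cR(H_s)$. Choose $s$-dimensional subspaces $Z_\nu\subseteq\ker\Lambda_Q(\gamma^\nu)$, and pass to a subsequence with $\sigma^\nu\to\sigma$ and $Z_\nu\to Z$. Then $\Lambda(\sigma)Z=0$. Also $\Lambda(1,x)Z=0$, because $\Lambda_Q(\gamma^\nu)/\nu\to\Lambda(1,x)$. If $[\sigma]\neq[1:x]$, the line through these two points lies in $H_s$. If $[\sigma]=[1:x]$, then $[1:x]\in\cR(H_s)$ by (F1).
\end{proof}

The \textit{algebraic boundary} of $K$ is the Zariski closure of $\partial K$ in $\bP^g(\bC)$. Since $\partial K$ is a semialgebraic topological manifold of dimension $g-1$, each component of the algebraic boundary is a hypersurface.

\begin{theorem}\label{thm:main}
Let $\cD_A$ be a bounded complex free spectrahedron in $g$ self-adjoint variables. Suppose some irreducible component of the algebraic boundary of $\cD_A(1)$ is not uniruled. Then every $X\in\cD_A(n)$ has a maximal dilation of size at most $n(g+1)$. In particular, $\cD_A$ is spanned.
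\end{theorem}
\begin{proof}
Suppose the conclusion fails, and let $V$ be any component of the algebraic boundary. Then $V$ is a component of $H_1$. The points of $V\cap\partial K$ that lie on no other component of $H_1$ are Zariski dense in $V$. By Proposition \ref{prop:points}, each of them lies on a rational curve of degree at most $gk$ in $H_1$. Such a curve is irreducible, so it lies in $V$. Now (F1) gives $\cR(V)=V$, and $V$ is uniruled.
\end{proof}

\begin{remark}
The hypothesis concerns an arbitrarily small open piece of $\partial K$, and it does not depend on the pencil that represents $K$. For $g=2$, one boundary arc on a curve of positive geometric genus is enough. The condition is not necessary, as the matrix cube shows.
\end{remark}

\section{Generic Complex Free Spectrahedra}\label{sec:generic}

We now apply Proposition \ref{prop:points} through the usual resolution of a determinantal variety. Let $\cS$ be the tautological bundle on the Grassmannian $\Gr(s,k)$. A tuple $B\in M_k(\bC)^{g+1}$ defines a section
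\[ ([\sigma],Z)\mapsto\Big(\sum_{j=0}^g\sigma_jB_j\Big)\Big|_Z \]
of the bundle $\mathcal{B}_s=\cO(1)\boxtimes\Hom(\cS,\bC^k)$ on $\bP^g\times\Gr(s,k)$. Call $A$ \textit{transverse} if, for $B=(I,-A_1,\ldots,-A_g)$ and every $1\leq s\leq k$, this section is transverse to the zero section.

The sections above generate $\mathcal{B}_s$. By Bertini's theorem, transversality for all $s$ holds on a nonempty Zariski open set of tuples $B$. This set is invariant under left multiplication by $GL_k(\bC)$, so it meets the slice $B_0=I$. Self-adjoint tuples are Zariski dense in that slice. Therefore every $A$ outside a proper real algebraic subset of $M_k(\bC)^g_{sa}$ is transverse.

\begin{theorem}\label{thm:kernel}
Let $A\in M_k(\bC)^g_{sa}$ be transverse, with $\cD_A$ bounded. If some $x\in\cD_A(1)$ satisfies
\[ k\cdot\dim\ker L_A(x)>g, \]
then every $X\in\cD_A(n)$ has a maximal dilation of size at most $n(g+1)$.
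\end{theorem}
\begin{proof}
Let $Z=\ker L_A(x)$ and $s=\dim Z$, and let $\cZ$ be the zero locus of our section of $\mathcal{B}_s$. It is smooth and projective. The derivative of the section at $([1:x],Z)$ is
\[ (\dot\sigma,\dot Z)\mapsto\Lambda(\dot\sigma)|_Z+L_A(x)\dot Z,\qquad\dot Z\in\Hom(Z,Z^\perp). \]
The second term ranges over $\Hom(Z,Z^\perp)$, so transversality says that $x$ is nondegenerate. Consequently $H_s$ is a manifold near $[1:x]$, where it is the zero set of a submersive Schur complement. Let $V$ be the unique irreducible component of $H_s$ through $[1:x]$.

The real points of $H_s$ near $[1:x]$ are nondegenerate points of $\partial K$ with $s$-dimensional kernel, and they lie on no other component. They are Zariski dense in $V$ by the identity theorem. If the conclusion fails, then Proposition \ref{prop:points} (2) and (F1) give $\cR(V)=V$, so $V$ is uniruled.

On the other hand, $[\sigma]\mapsto([\sigma],\ker\Lambda(\sigma))$ is a birational map from $V$ to a component of $\cZ$. The canonical bundle of $\bP^g\times\Gr(s,k)$ is $\cO(-g-1)\boxtimes(\det\cS)^k$, and $\det\mathcal{B}_s=\cO(sk)\boxtimes(\det\cS)^{-k}$. By adjunction, the canonical bundle of $\cZ$ is the pullback of $\cO(sk-g-1)$. Since $sk\geq g+1$, it has a nonzero section on every component of $\cZ$. This contradicts (F2).
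\end{proof}

The hypothesis should be compared with the count in \cite[\S 2]{EFHY}. A tuple $X\in\cD_A(n)$ is maximal exactly when the map
\begin{equation}\label{eq:count}
\Psi_X:M_{1,n}(\bC)^g\to\Hom(\ker L_A(X),\bC^k),\qquad\beta\mapsto\Lambda(0,\beta)|_{\ker L_A(X)},
\end{equation}
is injective, and this requires $k\dim\ker L_A(X)\geq gn$. Thus, for transverse $A$ and $k\nmid g$, a single absolute extreme point in the first level forces $\cD_A$ to be spanned.

Bounded free spectrahedra of size $k$ in $g$ variables exist precisely when $g\leq k^2-1$. We can now treat every such format.

\begin{theorem}\label{thm:generic}
Fix $1\leq g\leq k^2-1$.
\begin{enumerate}
\item Suppose $g<k$, or $g=2k-1$, or $g=k^2-1$, or $g=k=2$. Then for all $A$ outside a proper real algebraic subset of $M_k(\bC)^g_{sa}$, if $\cD_A$ is bounded then it is spanned.
\item In every other case, there is a nonempty open set of $A\in M_k(\bC)^g_{sa}$ for which $\cD_A$ is bounded and not spanned. If $k\nmid g$, this set can be chosen so that $\cD_A$ has no absolute extreme points.
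\end{enumerate}
\end{theorem}
\begin{proof}
(1) If $g<k$, then Theorem \ref{thm:kernel} applies to any $x\in\partial K$. If $g=k^2-1$, then each $Q$ equals $\Lambda(\gamma)$ for some real $\gamma$. This $\gamma$ is a rigid point of $\Gamma_Q$, so Lemma \ref{lem:step} applies. If $g=k=2$, then $A$ is unitarily equivalent to a real pair, and \cite[Theorem 1.1]{EH} applies.

There remains $g=2k-1$ with $k\geq3$. By Theorem \ref{thm:kernel}, it suffices to find $x\in K$ with $\dim\ker L_A(x)\geq2$. The existence of such a point goes back to \cite{FL}, and we include the argument. If there were none, then $x\mapsto\ker L_A(x)$ would be a continuous map from $\partial K\cong S^{2k-2}$ to $\bP^{k-1}(\bC)$. It would be injective: if two points had the same kernel, then $L_A$ would annihilate that kernel along the line joining them, and the kernel would have to grow where this line leaves $K$. By invariance of domain the map would be a homeomorphism, which is impossible for $k\geq3$.

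(2) Here $k\geq3$, $k\leq g\leq k^2-2$, and $g\neq2k-1$. Put $p=\lfloor g/k\rfloor$ and $q=k-p\geq1$. We first check that
\begin{equation}\label{eq:room} g\leq 2kp-p^2-1. \end{equation}
For $p=1$ this reads $g\leq2k-2$, and for $p=k-1$ it reads $g\leq k^2-2$. For $2\leq p\leq k-2$, it follows from $g\leq kp+k-1$ and $k(p-1)\geq(p+2)(p-1)\geq p^2$.

The right side of (\ref{eq:room}) is the dimension of the space of traceless self-adjoint $k\times k$ matrices whose lower right $q\times q$ block is zero. Choose linearly independent $A_1,\ldots,A_g$ in this space. Then $\lambda_{\max}(\sum y_jA_j)$ is positive on the unit sphere of $\bR^g$. Hence, for $A'$ near $A$, the sets $\cD_{A'}(1)$ lie in one ball, and the tuples in $\cD_{A'}$ are bounded uniformly in $A'$ and in the level. After shrinking the neighborhood, the lower right block of $L_{A'}(X)$ is therefore positive definite for all $X\in\cD_{A'}$. This gives
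\begin{equation}\label{eq:smallkernel} \dim\ker L_{A'}(X)\leq pn\qquad\text{for all }X\in\cD_{A'}(n). \end{equation}
If $g>kp$, the map (\ref{eq:count}) is never injective, so $\cD_{A'}$ has no absolute extreme points.

Now let $g=kp$. We make the particular choice
\[ L_A(x)=\begin{bmatrix}I_p+B&C\\ C^*&I_q\end{bmatrix}, \]
where $B$ is traceless and self-adjoint, $C_{11}$ is complex, and the other entries of $C$ are real. This uses $(p^2-1)+(pq+1)=g$ real variables. For $A'$ near $A$ and $x$ in a fixed large ball, write $L_{A'}(x)=[L_{ij}]$ in the same blocks, and set
\[ \Sigma_{A'}(x)=L_{11}-L_{12}L_{22}^{-1}L_{21},\qquad G=\begin{bmatrix}I_p\\ -L_{22}^{-1}L_{21}\end{bmatrix}. \]
Let $\delta_{A'}(x)$ be the determinant, in fixed bases, of the map $\sigma\mapsto-(\sum\sigma_jA'_j)G$ from $\bC^g$ to $M_{k,p}(\bC)$.

For $A'=A$ we have $\Sigma_A=I+B-CC^*$, and the last map takes the form
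\[ \begin{bmatrix}B'&(C')^t+\lambda E_{11}\\ C'&0\end{bmatrix}\ \mapsto\ \begin{bmatrix}B'-((C')^t+\lambda E_{11})C^*\\ C'\end{bmatrix}. \]
Here $B'$ is any traceless complex matrix, $C'\in M_{q,p}(\bC)$, and $\lambda\in\bC$. Separating the top block of the image into its trace and its traceless part makes this map triangular. We find that $\delta_A$ is a nonzero constant times $\overline{C_{11}}$.

Since $pq\geq2$, there is an index $(a,b)\neq(1,1)$. The map $(\Sigma_A,\delta_A):\bR^g\to M_p(\bC)_{sa}\times\bC$ vanishes at the point $C=\sqrt p\,E_{ab}$, $B=CC^*-I$. It is a submersion there, as one sees by varying $B$, $C_{ab}$, and $C_{11}$. So for every $A'$ near $A$, the map $(\Sigma_{A'},\delta_{A'})$ has a zero $x$. Then $x\in\cD_{A'}(1)$, the kernel of $L_{A'}(x)$ is $\ran G$, and $\Psi_x$ is not surjective.

Suppose $Y\in\cD_{A'}(n)$ is a maximal tuple with upper left entry $x$. The map $\Psi_Y$ is injective, so (\ref{eq:smallkernel}) and $g=kp$ force it to be surjective. By positivity, $\ker L_{A'}(x)\otimes e_1\subseteq\ker L_{A'}(Y)$, and the restriction of $\Psi_Y(\beta)$ to this subspace is $\Psi_x(\beta e_1)$. Thus $\Psi_x$ is surjective, a contradiction. Hence $\cD_{A'}$ is not spanned.
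\end{proof}

\begin{remark}
For $g\geq2$ and $k\geq3$, almost none of the spectrahedra in part (1) are covered by \cite{EH}. Suppose $A$ is irreducible and $\cD_A$ is bounded and closed under conjugation. Taking polar duals shows that $A$ and $\overline A$ have the same matrix range, so they are unitarily equivalent \cite[\S 2.4]{Arv72}. This forces the purely imaginary number $\tr([A_1,A_2]^3)$ to vanish, which is a nontrivial polynomial condition.
\end{remark}

\section{Undecidability of the Spanning Problem}\label{sec:undec}

The examples in \cite[\S 2]{Passer} are obtained by adjoining free rows to the matrix ball. We use the same idea with a more flexible constraint on the row.

Let $\cC$ be the matrix cube of triples $X$ with $-I\leq X_j\leq I$. Its maximal elements include the triples of \textit{symmetries}, that is, of self-adjoint unitaries. Call
\[ F(X)=F_0\otimes I+\sum_{j=1}^3F_j\otimes X_j,\qquad F_j\in M_\ell(\bC)_{sa}, \]
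\textit{admissible} if $F_0>0$ and $F(X)\geq0$ on $\cC$. Fix a projection $J:\bC^\ell\to\bC^2$ onto two coordinates, and write $J$ for $J\otimes I$ as well. With $T=[T_1\ \ T_2]$ a row of two arbitrary square matrices, define
\begin{equation}\label{eq:MF}
\mathcal{M}_F=\left\{(X,T):X\in\cC,\ \begin{bmatrix}I&TJ\\ J^*T^*&F(X)\end{bmatrix}\geq0\right\}.
\end{equation}
In the coordinates $X_j,\operatorname{Re}T_i,\operatorname{Im}T_i$, this is a bounded complex free spectrahedron in seven self-adjoint variables. Define the \textit{index} of $X\in\cC(n)$ by
\[ \iota(X)=\dim J\ker F(X)-n. \]
The index is additive over direct sums.

\begin{proposition}\label{prop:index}
Let $F$ be admissible.
\begin{enumerate}
\item If $\iota(X)<0$ for all $X\in\cC$, then $\mathcal{M}_F$ has no absolute extreme points.
\item If $\iota$ takes both a positive and a negative value on triples of symmetries, then $\mathcal{M}_F$ is spanned.
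\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $(X,T)\in\mathcal{M}_F(n)$, so that $\Delta=F(X)-J^*T^*TJ\geq0$. If $v\in\ker\Delta$ and $TJv=0$, then $v\in\ker F(X)$. Since $\rank T\leq n$,
\[ \dim J\ker\Delta\leq\dim J\ker F(X)+n<2n. \]
Choose a nonzero row $b=[b_1\ \ b_2]$ that vanishes on $J\ker\Delta$, and scale it so that $J^*b^*bJ\leq\Delta$. Then the matrices $X_j\oplus0$ and $\left[\begin{smallmatrix}T_i&0\\ b_i&0\end{smallmatrix}\right]$ form a nontrivial dilation in $\mathcal{M}_F$.

(2) For $X\in\cC(n)$, let $S(X)\geq0$ be the Schur complement of $F(X)$ onto the two chosen coordinates:
\[ \langle S(X)h,h\rangle=\min\{\langle F(X)v,v\rangle:Jv=h\}. \]
The minimizers, as $h$ varies, form the space $\cG(X)=\{v:F(X)v\in\ran J^*\}$. In particular, $J$ maps $\cG(X)$ onto $\bC^{2n}$. We have $\ker S(X)=J\ker F(X)$, so $\rank S(X)=n-\iota(X)$. Moreover, $(X,T)\in\mathcal{M}_F$ if and only if $T^*T\leq S(X)$.

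Let $\cE(X)$ be the space from Section \ref{sec:curves}, computed for the cube. Write $F(\beta)=\sum_{j=0}^3F_j\otimes\beta_j$, and put
\[ \cE'(X)=\{\beta\in\cE(X):F(\beta)\cG(X)\subseteq\ran J^*\}. \]
This space contains the trivial tuples. Call $X$ \textit{tight} if it contains nothing else, or equivalently if $\cE'(X)\cap\cE_0(X)=0$. Triples of symmetries are tight, and so are direct sums of tight triples. Fix $(X,T)\in\mathcal{M}_F(n)$. We construct a maximal dilation in three steps.

\textit{Step 1: a tight dilation of $X$.} Suppose $0\neq\beta\in\cE'(X)\cap\cE_0(X)$. The cube has diagonal coefficients, so $Q_\beta$ is diagonal and $\Gamma_{Q_\beta}$ is a polyhedron containing no line. At a vertex the active linear forms span the dual space, so the vertex is rigid. Let $Y$ be the dilation given by Lemma \ref{lem:step}.

For $v\in\cG(X)$, we have $F(Y)(v,0)=(F(X)v,cF(\beta)v)$ with $c>0$, and hence $(v,0)\in\cG(Y)$. It follows that $S(Y)$ compresses to $S(X)$. It also follows that the injection $\cE(Y)\to\cE(X)$ maps $\cE'(Y)$ into $\cE'(X)$. Thus $\dim\cE'(Y)-(n+1)<\dim\cE'(X)-n$. Iterating, we reach a tight dilation $Y$ such that $S(Y)$ compresses to $S(X)$.

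If $\iota(Y)\neq0$, choose a triple $U$ of symmetries whose index has the opposite sign. Replace $Y$ by the direct sum of $|\iota(U)|$ copies of $Y$ and $|\iota(Y)|$ copies of $U$. After taking three copies of the result, we may assume that $\iota(Y)=0$ and that $Y$ acts on a space $\cH'\supseteq\cH=\bC^n$ of dimension at least $3n$.

\textit{Step 2: a dilation of $T$.} Since $\iota(Y)=0$, we can write $S(Y)=R^*R$ with $R:\cH'\oplus\cH'\to\cH'$ surjective. For $h\in\cH\oplus\cH$ we have $\|Th\|\leq\|Rh\|$. So $Rh\mapsto Th$ is a contraction $C$ into $\cH$, defined on a subspace of $\cH'$ of dimension at most $2n$. There is room in $\cH'\ominus\cH$ for the range of $(I-C^*C)^{1/2}$, so $u\mapsto Cu\oplus(I-C^*C)^{1/2}u$ extends to a unitary $O$ on $\cH'$. Put $T'=OR$. Then $T'$ is surjective, $(T')^*T'=S(Y)$, and $(Y,T')\in\mathcal{M}_F$ compresses to $(X,T)$.

\textit{Step 3: maximality.} Consider a dilation of $(Y,T')$ by one dimension,
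\[ \widetilde Y_j=\begin{bmatrix}Y_j&\beta_j^*\\ \beta_j&*\end{bmatrix},\qquad\widetilde T_i=\begin{bmatrix}T'_i&a_i\\ b_i&*\end{bmatrix}. \]
Set $\beta_0=0$, $a=[a_1\ \ a_2]$, $b=[b_1\ \ b_2]$, and $\Delta=F(\widetilde Y)-J^*\widetilde T^*\widetilde TJ\geq0$. For $v\in\cG(Y)$,
\[ \langle\Delta(v,0),(v,0)\rangle=\langle F(Y)v,v\rangle-\|T'Jv\|^2-|bJv|^2=-|bJv|^2. \]
Hence $b=0$ and $\Delta(v,0)=0$. The second component of the latter equation is
\[ F(\beta)v=J^*a^*T'Jv. \]
Since $\widetilde Y\in\cC$, we have $\beta\in\cE_0(Y)$, and the equation shows that $\beta\in\cE'(Y)$. Tightness gives $\beta=0$. Then $a^*T'=0$, so $a=0$ and the dilation is trivial.
\end{proof}

The next lemma, a positive version of the familiar linearization of polynomial equations, lets the index detect arbitrary relations. For a finite set $\cP$ of noncommutative polynomials in three variables with rational coefficients, put $\cK_\cP(X)=\bigcap_{f\in\cP}\ker f(X)$. For $X\in\cC$, let $\widehat X$ be the triple of symmetries $\operatorname{sgn}(X_j)$, where $\operatorname{sgn}0=1$.

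\begin{lemma}\label{lem:linear}
From $\cP$ one can compute an admissible pencil $F_\cP$ with rational coefficients, together with a distinguished coordinate, with the following property. For $X\in\cC$, the projection of $\ker F_\cP(X)$ to that coordinate is contained in $\cK_\cP(\widehat X)$. Equality holds if $X=\widehat X$.
\end{lemma}
\begin{proof}
Let $d\geq1$ bound the degrees in $\cP$, and write $f=\sum_wf_ww$ as a sum over words. On vectors $v=(v_w)_{|w|\leq d}$, define $F_\cP(X)$ by the quadratic form
\[ \sum_{|w|<d}\sum_{j=1}^3\Big(\|v_{x_jw}\|^2+\|v_w\|^2-2\operatorname{Re}\langle X_jv_w,v_{x_jw}\rangle\Big)+\sum_{f\in\cP}\Big\|\sum_wf_wv_w\Big\|^2. \]
This is affine in $X$ and positive definite at $X=0$. Each term of the first sum equals
\[ \|v_{x_jw}-X_jv_w\|^2+\langle(I-X_j^2)v_w,v_w\rangle, \]
so the pencil is admissible. Its kernel is given by $v_{x_jw}=X_jv_w$, $X_j^2v_w=v_w$, and $\sum f_wv_w=0$. The second equation gives $X_jv_w=\widehat X_jv_w$, so $v_w=w(\widehat X)v_\emptyset$ and $f(\widehat X)v_\emptyset=0$. Conversely, if $X=\widehat X$ and $h\in\cK_\cP(X)$, then $(w(X)h)_w$ is in the kernel. We distinguish the coordinate of the empty word.
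\end{proof}

To keep the number of variables fixed, we pack many projections into three symmetries, in the spirit of \cite{Davis}.

\begin{lemma}\label{lem:pack}
Given $m$ and an even $N\geq2m+2$, one can compute rational noncommutative polynomials $e_{ab}$, for $1\leq a,b\leq N$, and $p_1,\ldots,p_m$ in three variables with the following properties. Each $p_r$ is self-adjoint. For any projections $P_1,\ldots,P_m$ on a space $\cH$, there is a triple $X$ of symmetries on $\bC^N\otimes\cH$ with
\[ e_{ab}(X)=E_{ab}\otimes I,\qquad p_r(X)=I_N\otimes P_r. \]
\end{lemma}
\begin{proof}
Let $c_r=(r^2-1)/(r^2+1)$ and $s_r=2r/(r^2+1)$. Put $U_r=2P_r-I$ for $r\leq m$, and $U_r=I$ for $r>m$. Define
\begin{gather*}
X_1=\bigoplus_{r=1}^{N/2}\begin{bmatrix}I&0\\0&-I\end{bmatrix},\qquad X_2=\bigoplus_{r=1}^{N/2}\begin{bmatrix}c_rI&s_rI\\ s_rI&-c_rI\end{bmatrix},\\
X_3=I\oplus\bigoplus_{r=1}^{N/2-1}\frac15\begin{bmatrix}3U_r&4I\\4I&-3U_r\end{bmatrix}\oplus I.
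\end{gather*}
These are symmetries. The operator $(X_1X_2+X_2X_1)/2$ equals $c_r$ on the $r$th block, and the $c_r$ are distinct. Interpolation, followed by multiplication by $(I\pm X_1)/2$, gives every $E_{aa}\otimes I$. Multiplying $X_2$ and $X_3$ on both sides by these projections gives every $E_{a,a+1}\otimes I$ and $E_{a+1,a}\otimes I$, and hence all matrix units. It also gives $E_{2r,2r}\otimes U_r$, and hence $I_N\otimes P_r$. The polynomials used do not depend on the $P_r$. Finally, replace $p_r$ by $(p_r+p_r^*)/2$.
\end{proof}

We need the following consequence of $\mathrm{MIP}^*=\mathrm{RE}$ \cite{JNVWY}; see the main theorem of \cite{BCV} for its formulation in terms of synchronous strategies. Given a partition of $\{1,\ldots,m\}$ into blocks, a \textit{strategy} on $\bC^n$ is a family of projections $P_1,\ldots,P_m$ that sum to $I$ over each block.

\begin{theorem}[\cite{JNVWY, BCV}]\label{thm:MIP}
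From a Turing machine one can compute a partition of a set $\{1,\ldots,m\}$ and a set $\cF$ of pairs of indices such that the following hold.
\begin{enumerate}
\item If the machine halts, some finite-dimensional strategy has $P_rP_{r'}=0$ for all $(r,r')\in\cF$.
\item If it does not halt, every strategy on every $\bC^n$ has $\sum_{(r,r')\in\cF}\tr(P_rP_{r'})\geq n/2$.
\end{enumerate}
\end{theorem}

Here the blocks are the questions of a synchronous game, their elements are the answers, and $\cF$ consists of the losing pairs whose questions are asked with positive probability. The sum in (2), divided by $n$, is an upper bound for the probability of losing.

\begin{theorem}\label{thm:halting}
From a Turing machine one can compute $k$ and a tuple $A\in M_k(\bQ(i))^7_{sa}$ such that $\cD_A$ is bounded and the following hold.
\begin{enumerate}
\item If the machine halts, then $\cD_A$ is spanned.
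\item If the machine does not halt, then $\cD_A$ has no absolute extreme points.
\end{enumerate}
\end{theorem}
\begin{proof}
Take the data of Theorem \ref{thm:MIP}. Choose an even $N\geq2m+2$ with $N>6|\cF|$, and take the polynomials of Lemma \ref{lem:pack}. Let $\cP_1$ consist of
\begin{itemize}
\item[(i)] $p_rp_{r'}-\delta_{rr'}p_r$ for $r,r'$ in a common block, and $\sum_rp_r-1$ for each block;
\item[(ii)] $p_rp_{r'}$ for $(r,r')\in\cF$;
\item[(iii)] all $e_{ab}e_{cd}-\delta_{bc}e_{ad}$, and $\sum_ae_{aa}-1$.
\end{itemize}
Let $\cP_2$ consist of the polynomials $e_{1a}e_{b1}-\delta_{ab}$. Put $F=F_{\cP_1}\oplus F_{\cP_2}$, let $J$ select the two distinguished coordinates, and write $\kappa_i(X)=\dim\cK_{\cP_i}(X)$. By Lemma \ref{lem:linear},
\begin{equation}\label{eq:indexbound}
\iota(X)\leq\kappa_1(\widehat X)+\kappa_2(\widehat X)-n\qquad\text{for }X\in\cC(n),
\end{equation}
with equality for triples of symmetries. For any $X$, the map $(h_b)\mapsto\sum_be_{b1}(X)h_b$ is injective on $\cK_{\cP_2}(X)^N$, because $e_{1a}(X)$ recovers $h_a$. Hence
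\begin{equation}\label{eq:kappa} \kappa_2(X)\leq n/N. \end{equation}

Suppose the machine halts. Apply Lemma \ref{lem:pack} to the strategy in Theorem \ref{thm:MIP} (1). The resulting triple has $\kappa_1=n$ and $\kappa_2=n/N$, so its index is positive. The scalar triple $(1,1,1)$ has $\kappa_2=0$ by (\ref{eq:kappa}). It has $\kappa_1=0$ because the relations (iii) have no scalar solution. Its index is therefore $-1$, and Proposition \ref{prop:index} shows that $\mathcal{M}_F$ is spanned.

Suppose the machine does not halt. Let $X$ be a triple of symmetries on $\bC^n$, and put $d=n-\kappa_1(X)$. Fix a block, and let $\cK$ be the common kernel of the polynomials (i) for that block. It has codimension at most $d$. For $h\in\cK$ and $r$ in the block, the vector $p_r(X)h$ is fixed by $p_r(X)$ and annihilated by the other $p_{r'}(X)$ in the block, so it lies in $\cK$. Thus $\cK$ reduces the self-adjoint matrices $p_r(X)$ in the block, and their restrictions to $\cK$ are projections that sum to the identity.

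Complete these restrictions to projections summing to $I$ on $\bC^n$, and do so for every block. This gives a strategy with $\rank(P_r-p_r(X))\leq d$ for all $r$. For $(r,r')\in\cF$, the matrix $p_r(X)p_{r'}(X)$ has rank at most $d$, so
\[ \tr(P_rP_{r'})\leq\rank(P_rP_{r'})\leq3d. \]
Theorem \ref{thm:MIP} (2) now gives $3d|\cF|\geq n/2$, and hence $d>n/N\geq\kappa_2(X)$. By (\ref{eq:indexbound}), the index is negative on all of $\cC$. Proposition \ref{prop:index} shows that $\mathcal{M}_F$ has no absolute extreme points.

It remains to make the pencil monic over $\bQ(i)$. The set (\ref{eq:MF}) is defined by a pencil $G$ over $\bQ(i)$ whose constant term $G_0$ is rational and positive definite. By rational diagonalization and the four squares theorem, we can compute a rectangular rational matrix $B$ with $BB^*=G_0^{-1}$. Then $B$ is surjective and $\Pi=B^*G_0B$ is the projection onto $\ran B^*$. The pencil $B^*GB+(I-\Pi)$ is monic and has the same solution set as $G$.
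\end{proof}

\begin{corollary}
For bounded complex free spectrahedra in seven self-adjoint variables, with coefficients in $\bQ(i)$, each of the following properties is undecidable: having an absolute extreme point, being the closed matrix convex hull of the absolute extreme points, and being spanned. Moreover, among those that are spanned, the size of the smallest absolute extreme point is not bounded by any computable function of $k$.
\end{corollary}
\begin{proof}
For the spectrahedra of Theorem \ref{thm:halting}, each of the three properties is equivalent to halting. For fixed $n$, the existence of $X\in\cD_A(n)$ with $\cE_0(X)=0$ is a first-order statement over the reals, so it is decidable by Tarski's theorem. A computable bound on $n$ would therefore decide the halting problem.
\end{proof}

The last assertion contrasts with the bounds in \cite{EH} and Theorem \ref{thm:main}, which are linear in $n$ and independent of $k$. We end with two problems that our methods leave open. Spanning can fail in three variables by \cite[Corollary 2.10]{Passer}, while Theorem \ref{thm:main} shows that a counterexample in two variables would have a first level bounded entirely by arcs of rational curves.

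\begin{question}
Is every bounded complex free spectrahedron in two self-adjoint variables spanned?
\end{question}

The second problem asks whether Theorem \ref{thm:kernel} persists at higher levels, where the corresponding non-strict inequality is necessary for maximality.

\begin{question}
For almost every $A\in M_k(\bC)^g_{sa}$ with $\cD_A$ bounded, does the existence of some $n$ and some $X\in\cD_A(n)$ with $k\dim\ker L_A(X)>gn$ imply that $\cD_A$ is spanned?
\end{question}

\begin{thebibliography}{99}

\bibitem{Arv69} W. Arveson, \emph{Subalgebras of $C^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Arv72} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. \textbf{128} (1972), 271--308.

\bibitem{BCV} L. Bowen, M. Chapman, and T. Vidick, \emph{The Aldous--Lyons conjecture II: Undecidability}, arXiv:2501.00173.

\bibitem{DK} K. R. Davidson and M. Kennedy, \emph{The Choquet boundary of an operator system}, Duke Math. J. \textbf{164} (2015), 2989--3004.

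\bibitem{Davis} C. Davis, \emph{Generators of the ring of bounded operators}, Proc. Amer. Math. Soc. \textbf{6} (1955), 970--972.

\bibitem{Debarre} O. Debarre, \emph{Higher-Dimensional Algebraic Geometry}, Universitext, Springer, 2001.

\bibitem{Evert} E. Evert, \emph{Free extreme points span generalized free spectrahedra given by compact coefficients}, arXiv:2302.07382.

\bibitem{EFHY} E. Evert, Y. Fu, J. W. Helton, and J. Yin, \emph{Empirical properties of optima in free semidefinite programs}, arXiv:2006.02248.

\bibitem{EG} E. Evert and J. Graham, \emph{Graded face lifts and free extreme points of free spectrahedra}, arXiv:2608.24773.

\bibitem{EH} E. Evert and J. W. Helton, \emph{Arveson extreme points span free spectrahedra}, Math. Ann. \textbf{375} (2019), 629--653.

\bibitem{EHKM} E. Evert, J. W. Helton, I. Klep, and S. McCullough, \emph{Extreme points of matrix convex sets, free spectrahedra, and dilation theory}, J. Geom. Anal. \textbf{28} (2018), 1373--1408.

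\bibitem{EPS} E. Evert, B. Passer, and T. \v{S}trekelj, \emph{Extreme points of matrix convex sets and their spanning properties}, arXiv:2405.07924.

\bibitem{FL} S. Friedland and R. Loewy, \emph{Subspaces of symmetric matrices containing matrices with a multiple first eigenvalue}, Pacific J. Math. \textbf{62} (1976), 389--399.

\bibitem{JNVWY} Z. Ji, A. Natarajan, T. Vidick, J. Wright, and H. Yuen, \emph{$\mathrm{MIP}^*=\mathrm{RE}$}, Comm. ACM \textbf{64} (2021), no. 11, 131--138; full version arXiv:2001.04383.

\bibitem{Kleski} C. Kleski, \emph{Boundary representations and pure completely positive maps}, J. Operator Theory \textbf{71} (2014), 45--62.

\bibitem{Netzer} T. Netzer, \emph{Subhomogeneity and Arveson boundary of free polyhedra}, arXiv:2608.04158.

\bibitem{Passer} B. Passer, \emph{Complex free spectrahedra, absolute extreme points, and dilations}, arXiv:2108.09185.

\end{thebibliography}

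\end{document}
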